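\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oc}{\mathcal{O}}
\renewcommand{\rho}{\varrho}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Statistical Circular Symmetry Requires an Algebraic Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a planar tiling of finite local complexity can have
statistical circular symmetry only if its rotation group contains an
algebraic number which is not a root of unity, and that every such
number suffices. No substitution or repetitivity is assumed. More
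generally, we determine all probability measures on the circle which
occur as the distribution of the orientations of a prototile in an
ergodic tiling of finite local complexity.
\end{abstract}

\maketitle

\section{\bf Introduction}

This article answers the question of how the orientations of a tile can be
distributed in a planar tiling of finite local complexity. In the
pinwheel tiling of Conway and Radin \cite{rad} they are uniformly
distributed, and the diffraction is circularly symmetric \cite{mps},
\cite{bfg}. Frettl\"oh \cite{fre} proved that uniform distribution
holds for every primitive substitution tiling with infinitely many
orientations. Further examples were found in \cite{sad}, \cite{fsp},
\cite{pau}, and dynamical consequences were drawn in \cite{fr},
\cite{ks}. All these results concern substitutions. Much less is known
for general tilings. The closest earlier result known to us is that of
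Frettl\"oh and Harriss \cite{fh}: a vertex-to-vertex tiling by finitely
many parallelograms has only finitely many orientations.

The angles responsible for circular symmetry in the pinwheel tiling and
in the examples of \cite{fre} have algebraic cosines. One might
attribute this to self-similarity, which is known to impose algebraic
conditions on the expansion factor \cite{ken2}. We show that it is
forced by finite local complexity alone. A rotation $e^{i\alpha}$ of
infinite order can generate statistical circular symmetry if and only
if it is an algebraic number (Theorem \ref{scs}). Transcendental
rotations can produce infinitely many orientations, but their high
powers are exponentially rare in every disc (Theorem \ref{conc}). This
restriction and ergodicity turn out to be the only ones. The
possible distributions of orientations are exactly those of products
\[ w\,\tau_1^{k_1}\cdots\tau_r^{k_r}, \]
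where the $\tau_j$ are fixed rotations, the random integers $k_j$ have
an exponential moment, and the distribution of $w$ is ergodic under a
finitely generated group of algebraic rotations (Theorem \ref{class}).

The reason is mechanical. A transcendental number can be moved without
destroying any algebraic relation, so it yields a deformation of the
tiling. Finite local complexity bounds the strain of this deformation,
while a tile turns at a speed proportional to the exponent of the
transcendental rotation in its orientation. That bounded strain
controls rotation in the mean is a principle due to Korn and John
\cite{fri}, \cite{john}. For deformations of tilings in other contexts,
see \cite{ken}, \cite{cs}.

Section \ref{sec:def} fixes the terminology. Section \ref{sec:conc}
contains the estimate for transcendental rotations. The criterion for
statistical circular symmetry is proved in Section \ref{sec:scs}, and
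the classification in Section \ref{sec:class}.

\section{\bf Tilings and orientations} \label{sec:def}

We identify the plane with $\C$, and rotations with elements of the unit
circle $\Sb$. The closed disc of radius $R$ about $0$ is $B_R$, and $|B|$
is the area of $B$. For $k\in\R^r$, let $|k|=\sum|k_j|$.

Let $P_1,\ldots,P_m$ be compact sets, the {\em prototiles}, each with $0$
in its interior. A {\em tile} $T$ consists of a type $j$, a {\em reference
point} $x_T\in\C$ and an {\em orientation} $u_T\in\Sb$; it occupies the set
$x_T+u_TP_j$. Mirror images count as different prototiles. A {\em tiling}
is a set of tiles with disjoint interiors which cover $\C$. Its reference
points are uniformly discrete and relatively dense. We write $T(y)$
for the tile whose reference point is nearest to $y$. This is well defined
for almost all $y$.

\begin{defi}
The {\em relative position} of two tiles $T,T'$ consists of their types
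and the numbers $\bar u_T(x_{T'}-x_T)$ and $\bar u_Tu_{T'}$. A family $\X$
of tilings with common prototiles has {\em finite local complexity} (FLC)
if, for each $R$, only finitely many relative positions with
$|x_{T'}-x_T|\le R$ occur in its members. Its {\em rotation group}
$\Gamma$ is generated by all the numbers $\bar u_Tu_{T'}$ which occur.
\end{defi}

The same terms apply to a single tiling. In that case we may draw each
prototile in an orientation in which it occurs, and then $\Gamma$ is
generated by the rotations between tiles of equal type. Our results hold
however the prototiles are drawn.

Any two tiles are joined by a chain of neighbours, so FLC implies that
$\Gamma$ is finitely generated. Let $\Gamma_a$ be the subgroup of algebraic
numbers in $\Gamma$. Roots of algebraic numbers are algebraic, hence
$\Gamma/\Gamma_a$ is torsion-free. We fix $\tau_1,\ldots,\tau_r\in\Gamma$
which map to a basis of this quotient, and put
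$\tau^k=\tau_1^{k_1}\cdots\tau_r^{k_r}$. The condition
\[ \gamma\in\tau^{\kappa(\gamma)}\,\Gamma_a \]
defines a homomorphism $\kappa:\Gamma\to\Z^r$ with kernel $\Gamma_a$.

\begin{defi}
A tiling has {\em statistical circular symmetry} if, for every type $j$
and every integer $\ell\neq0$, the sum of $u_T^\ell$ over the tiles of type
$j$ with $x_T\in B_R$ is $o(R^2)$.
\end{defi}

By Weyl's criterion, this implies that the orientations of all tiles,
listed by their distance from $0$, are uniformly distributed, as in
\cite{fre}. Our obstruction applies already to this weaker property.

We give tilings the topology of local convergence of the sets of triples
$(j,x_T,u_T)$. Then the closure of an FLC family is compact and FLC. Let
$\mu$ be a translation invariant ergodic probability measure on an FLC
family, and let $P_j$ have positive density. By the ergodic theorem, the
empirical distribution of the orientations of the tiles of type $j$ in
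$B_R$ converges almost surely to a probability measure $\nu$ on $\Sb$. Any
measure $\nu$ which arises in this way is called an {\em orientation law}.

Finally, a probability measure on $\Sb$ is {\em ergodic} under a countable
group $G\subset\Sb$ if each $G$-invariant Borel set has measure $0$ or $1$.
The measure itself is not required to be invariant or quasi-invariant.

\section{\bf Transcendental rotations} \label{sec:conc}

We need two classical inequalities. By {\em Korn's inequality} \cite{fri},
there is an absolute constant $C$ such that, for each disc $B$ and each
Lipschitz vector field $\xi$ on $B$, there is $b\in\R$ with
\[ \int_B\|D\xi-bJ\|^2\le C\int_B\|D\xi+(D\xi)^{\mathsf T}\|^2 . \]
Here $J$ is multiplication by $i$. A function $F$ has {\em bounded mean
oscillation} if there is $L$ such that each disc $B$ admits a constant $b$
with $\int_B|F-b|\le L|B|$. The {\em John--Nirenberg inequality} \cite{jn}
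then gives $c,C>0$, depending only on $L$, such that
$\int_B e^{c|F-F_B|}\le C|B|$ for all discs $B$, where $F_B$ is the mean
of $F$ on $B$.

The following lemma provides the deformation. The residue argument in
its proof is familiar from differential algebra, compare \cite{ax}.

\begin{lem} \label{deform}
Let $A\subset\R$ be a finitely generated ring with $\Gamma\subset A[i]$.
There are an open interval $I\ni0$ and a ring homomorphism $a\mapsto a(t)$
from $A[i]$ to the analytic functions on $I$, commuting with complex
conjugation, such that $a(0)=a$ and the following holds. For
$\gamma\in\Gamma$, the function
$\omega_\gamma(t)=\gamma'(t)/(i\gamma(t))$ is real, and
\begin{equation} \label{omega}
\omega_\gamma=\sum_{j=1}^r\kappa_j(\gamma)\,\omega_{\tau_j}.
\end{equation}
Moreover, $\omega_{\tau_1},\ldots,\omega_{\tau_r}$ are linearly independent
over $\R$ on each subinterval of $I$.
\end{lem}

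\begin{proof}
Write the field of fractions of $A$ as $\Q(s)(\zeta)$, where
$s=(s_1,\ldots,s_n)\in\R^n$ has algebraically independent coordinates and
$\zeta$ is algebraic over $\Q(s)$. If $n=0$, then $r=0$, and constant
functions will do. Otherwise, since $\zeta$ is a simple root of its minimal
polynomial, the implicit function theorem extends it to a real analytic
function $\zeta(s')$ near $s$, which satisfies the same equation with $s'$
in place of $s$. Thus the field embeds into the germs of real analytic
functions at $s$. The generators of $A$, and so all elements of $A[i]$,
become analytic functions on a common ball about $s$.

An algebraic $a\in A[i]$ becomes a continuous root of a fixed polynomial,
hence a constant. Conversely, let $a$ become a constant. Take a nonzero
integer polynomial $p$ with $p(s,a)=0$. Then $p(s',a)=0$ for all $s'$ near
$s$. Choosing $s'$ rational with $p(s',\cdot)\ne0$, we see that $a$ is
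algebraic. A nonconstant analytic function is nonconstant on almost every
line through $s$, and $A[i]$ is countable. So we can restrict to a line
$s'=s+te$ on which all transcendental elements remain nonconstant. This
defines $a(t)$.

From $\gamma\bar\gamma=1$ we get $|\gamma(t)|=1$, so $\omega_\gamma$ is
real. It is additive in $\gamma$ and vanishes on $\Gamma_a$, which gives
\eqref{omega}. The functions $\tau_j(t)$ are algebraic over $\C(t)$. Hence
they extend to meromorphic functions on a compact Riemann surface $Y$.
If $\sum c_j\omega_{\tau_j}$ vanishes on an interval, then
$\sum c_j\,d\tau_j/\tau_j=0$ on $Y$. Taking residues yields
$\sum c_j\operatorname{ord}_y\tau_j=0$ for all $y\in Y$. This linear system
has integer coefficients. If it had a nonzero real solution, it would have
a nonzero solution $k\in\Z^r$. Then $\tau^k(t)$ would have neither zeros nor
poles and would be constant, although $\tau^k$ is transcendental.
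\end{proof}

\begin{thm} \label{conc}
For each FLC family there are $c,C>0$ such that, for each of its tilings
and each disc $B$,
\begin{equation} \label{pair}
\int_B\int_B\exp\Big(c\,\big|\kappa(\bar u_{T(y)}u_{T(z)})\big|\Big)\,dy\,dz
\le C|B|^2 .
\end{equation}
\end{thm}

\begin{proof}
Let $r\ge1$, as there is nothing to prove otherwise. After a rigid
motion, one tile has reference point $0$ and orientation $1$. Then all
orientations lie in $\Gamma$. The constants below depend only on the family.

Consider the Delaunay decomposition of the set of reference points into
convex polygons. Divide each polygon into triangles by joining its
vertices to their barycentre. For each triangle $\Delta$, choose a tile
$T_\Delta$ whose reference point is a vertex of $\Delta$. The triangulation
is determined locally, in a way which commutes with rigid motions. By FLC,
there is therefore a finite set $\Phi\subset\C$ with the following property.
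If $T$ is a tile, then every vertex $v$ of a triangle meeting a unit disc
which meets the Voronoi cell of $x_T$ has the form
\begin{equation} \label{local}
v=x_T+u_Tp,\qquad p\in\Phi .
\end{equation}
Let $A$ be the ring generated by the real and imaginary parts of the
elements of $\Phi$ and of finitely many generators of $\Gamma$. Passing from
neighbour to neighbour, we see that all vertices lie in $A[i]$.

Apply Lemma \ref{deform}. Let $f_t:\C\to\C$ be the continuous map which is
affine on each triangle and sends each vertex $v$ to $v(t)$. Equation
\eqref{local} gives
\begin{equation} \label{moved}
v(t)=x_T(t)+u_T(t)\,p(t),\qquad |u_T(t)|=1 .
\end{equation}
Only finitely many numbers $p$ are involved, and $p(t)\to p$ as $t\to0$.
So there is $t_0>0$ such that for $|t|\le t_0$, on each unit disc, $f_t$ is
the composition of a rigid motion with a map of the form
$\mathrm{id}+g$, where $g$ has Lipschitz constant at most $\frac12$. Thus
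$f_t$ is a local homeomorphism which changes the lengths of paths by a
factor of at most $2$. It follows that paths can be lifted, so $f_t$ is a
covering of the plane and hence a homeomorphism. Both $f_t$ and its
inverse are $2$-Lipschitz.

Fix $t$ with $|t|<t_0$, and let $\xi$ be the continuous vector field which is
affine on each triangle $f_t(\Delta)$ and satisfies $\xi(v(t))=v'(t)$.
Differentiating \eqref{moved} with $T=T_\Delta$, we obtain for the vertices
of $\Delta$
\[ v'(t)=x_T'(t)+i\,\omega_{u_T}(t)\big(v(t)-x_T(t)\big)+u_T(t)\,p'(t). \]
The last term contributes to $D\xi$ a rotated copy of one of finitely many
matrices. Therefore
\[ D\xi=\omega_{u_T}(t)\,J+O(1)\qquad\text{on }f_t(\Delta). \]
In particular, the symmetric part of $D\xi$ is bounded. By Korn's
inequality, the function which equals $\omega_{u_T}(t)$ on $f_t(\Delta)$ has
bounded mean oscillation. The bi-Lipschitz map $f_t$ sends a disc into a
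disc of twice the radius and distorts areas by a bounded factor. So the
function which equals $\omega_{u_T}(t)$ on $\Delta$ has bounded mean
oscillation, too.

By linear independence, there are $t_1,\ldots,t_r\in(-t_0,t_0)$ for which
the matrix $\big(\omega_{\tau_j}(t_h)\big)$ is invertible. We use the above
for these $r$ values of $t$. By \eqref{omega}, the function which equals
$\kappa(u_{T_\Delta})$ on $\Delta$ has bounded mean oscillation. It differs
from $F(y)=\kappa(u_{T(y)})$ by a bounded function, by FLC. The
John--Nirenberg inequality for the coordinates of $F$, together with
H\"older's inequality and $|F(y)-F(z)|\le|F(y)-F_B|+|F(z)-F_B|$,
yields \eqref{pair}.
\end{proof}

\begin{cor} \label{cosets}
In an FLC tiling, the orientations of the tiles in a disc of large radius
$R$ lie in $O\big((\log R)^r\big)$ cosets of $\Gamma_a$ in $\Sb$. A
proportion of these tiles which is bounded away from zero, independently of
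the disc, has its orientations in a single coset.
\end{cor}

\begin{proof}
The function $T(y)$ equals $T$ on a disc of fixed radius about $x_T$. So
\eqref{pair} gives $\sum e^{c|\kappa(\bar u_Tu_{T'})|}=O(R^4)$, the sum being
over all pairs of tiles with reference points in the disc. Each single term
is $O(R^4)$, whence the first claim. The number of pairs is of order $R^4$.
Hence there is a constant $L$ such that $|\kappa(\bar u_Tu_{T'})|\le L$ for
half of the pairs. For some $T$, this holds for half of the tiles $T'$, and
these fall into a bounded number of cosets.
\end{proof}

\section{\bf Statistical circular symmetry} \label{sec:scs}

Our constructions rest on rounding to a model set in the sense of
\cite{mey}. Let $K\subset\C$ be a number field containing $i$, with ring of
integers $\Oc$. Let $\iota:K\to\C^d$ be the Minkowski embedding, with the
inclusion $K\subset\C$ as its first coordinate. Since $\iota(\Oc)$ is a
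lattice, there is $C_0>0$ such that for each $z\in\C$ we can choose
$[z]\in\Oc$ with
\[ \|\iota[z]-(z,0,\ldots,0)\|\le C_0 . \]
We take $[0]=0$. For $u\in\Sb$, let $[z]_u=u\,[\bar uz]$. Then
$|[z]_u-z|\le C_0$.

\begin{lem} \label{round}
Let $S\subset K\cap\Sb$ be finite, and let $L>0$. The expressions
\[ \bar u\sum_{h=1}^4\pm[z_h]_{us_h},\qquad\text{where } u\in\Sb,\ s_h\in S,\
\Big|\sum_{h=1}^4\pm z_h\Big|\le L \]
(with the same signs in both sums), take only finitely many values.
\end{lem}

\begin{proof}
Such an expression equals $\sum\pm s_h[\bar u\bar s_hz_h]$. It lies in the
fractional ideal $\sum_{s\in S}s\Oc$, whose image under $\iota$ is a lattice.
Multiplication by $s_h$ extends to a linear map of $\C^d$ which sends
$(z,0,\ldots,0)$ to $(s_hz,0,\ldots,0)$. So the image of the expression is at
a bounded distance from $(\bar u\sum\pm z_h,0,\ldots,0)$, and is bounded.
\end{proof}

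\begin{thm} \label{scs}
Let $H$ be a subgroup of $\Sb$. There is an FLC tiling with statistical
circular symmetry and with rotation group contained in $H$ if and only if
$H$ contains an algebraic number which is not a root of unity.
\end{thm}

\begin{proof}
Suppose that all algebraic numbers in $H$ are roots of unity, and consider
an FLC tiling with $\Gamma\subset H$. Then $\Gamma_a$ is a finitely generated
torsion group, so it is finite. By Corollary \ref{cosets}, a fixed positive
proportion of the tiles in $B_R$ share one orientation, which may depend on
$R$. Since $\Sb$ is compact, every limit of the empirical distributions of
the orientations has an atom. So none of these limits is uniform.

Conversely, let $\rho\in H$ be algebraic and of infinite order. Take
$K=\Q(\rho,i)$, $\Lambda=\{[z]\,|\,z\in\C\}$ and $\varepsilon=1/(4C_0)$. Let
$h:\C\to\R$ be $\varepsilon$-Lipschitz. We define $X$ as the set of all
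points $x$ such that $x\in\rho^j\Lambda$ for some integer $j$ with
$|j-h(x)|<1$, and write $j(x)$ for the least such $j$. If $j$ is an integer
nearest to $h(z)$, then $[z]_{\rho^j}\in X$. So each $z$ is within $C_0$ of
$X$. For $x,x'\in X$ at a bounded distance, $j(x')-j(x)$ is bounded. By
Lemma \ref{round}, $\rho^{-j(x)}(x'-x)$ then takes only finitely many
values. Consequently, the Voronoi cells of $X$, with reference points $x$
and orientations $\rho^{j(x)}$, form an FLC tiling by finitely many convex
polygons. Where $h$ equals a constant integer $j$, the set $X$ agrees with
$\rho^j\Lambda$.

It remains to choose $h$. For each $n$ there is a finite union $E_n$ of open
arcs such that $E_n,\rho E_n,\ldots,\rho^{n-1}E_n$ are disjoint and cover all
but a proportion $1/n$ of $\Sb$. (This is Rokhlin's lemma. Take an arc whose
return times exceed $n^2$, and cut the columns over it into stretches of
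length $n$.) For radii $R_1<R_2<\cdots$ and $0\le j<n$, put
\[ W_{n,j}=\{z\,|\,R_n<|z|<R_{n+1},\ z/|z|\in\rho^jE_n\}. \]
Let $h(z)=\min\{j,\varepsilon\operatorname{dist}(z,\partial W_{n,j})\}$ on
$W_{n,j}$, and $h=0$ elsewhere. Apart from the tiles within distance $O(n)$
of the boundaries, the tiles in $W_{n,j}$ are the images under $\rho^j$ of
those in $W_{n,0}$.

For $R_n\le R<R_{n+1}$, the number of exceptional tiles in $B_R$ is at most
$C_nR$, where $C_n$ depends only on $E_1,\ldots,E_n$. Choose
$R_n\ge n\max\{C_n,R_{n-1}\}$. Then all but $O(R^2/n)$ of the tiles in $B_R$
fall into groups $T,\rho T,\ldots,\rho^{n'-1}T$ with $n'\in\{n-1,n\}$. The
members of a group have the same type and the same distance from $0$. There
are $O(R^2/n)$ groups, and the sum of $u^\ell$ over the orientations $u$ in
one group has modulus at most $2/|1-\rho^\ell|$. This proves statistical
circular symmetry.
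\end{proof}

\begin{cor}
If an edge-to-edge tiling by finitely many polygons has statistical circular
symmetry, then some integer combination $\beta$ of the interior angles has
an algebraic cosine and is not in $\pi\Q$. In particular, this cannot happen
if all angles, measured in degrees, are algebraic numbers.
\end{cor}

\begin{proof}
Such a tiling has FLC. If each prototile is drawn with a horizontal edge,
then $\Gamma$ lies in the group generated by $-1$ and the numbers
$e^{i\alpha}$, where $\alpha$ is an interior angle. Drawing the prototiles
differently does not affect statistical circular symmetry. So the first claim
follows from Theorem \ref{scs}. For the second, note that $e^{i\pi b}$ is
transcendental for each algebraic irrational $b$, by the Gelfond--Schneider
theorem.
\end{proof}

\begin{cor}
If the reference points of an FLC tiling have a circularly symmetric
diffraction measure, then $\Gamma$ contains an algebraic number which is not
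a root of unity.
\end{cor}

\begin{proof}
Otherwise a fixed positive proportion of the tiles in $B_R$ share one
orientation, as above. By FLC, a fixed positive proportion also share the
vector to a nearest reference point. These vectors stay in a compact subset
of $\C\setminus\{0\}$. Thus every vague limit of
$|B_R|^{-1}\sum_{x_T,x_{T'}\in B_R}\delta_{x_T-x_{T'}}$ has an atom away from
$0$. Being locally finite, this autocorrelation is not invariant under all
rotations. Neither is its Fourier transform.
\end{proof}

\section{\bf The orientation laws} \label{sec:class}

\begin{thm} \label{class}
A probability measure $\nu$ on $\Sb$ is an orientation law if and only if
it is the distribution of $w\tau^k$, for some $r\ge0$, some
$\tau_1,\ldots,\tau_r\in\Sb$ and some random pair $(w,k)\in\Sb\times\Z^r$,
such that
\begin{enumerate}
\item the distribution of $w$ is ergodic under a finitely generated group
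$G\subset\Sb$ of algebraic numbers, and
\item $\E\,e^{c|k|}<\infty$ for some $c>0$.
\end{enumerate}
In this case, $\nu$ is the orientation law of any prescribed polygon $P$ in
a suitable FLC family of tilings by polygons, with rotation group contained
in $\langle G,\tau_1,\ldots,\tau_r\rangle$.
\end{thm}

No independence between $w$ and $k$ is assumed.

\begin{proof}[Proof of necessity]
Let $\mu$ be ergodic on an FLC family, with $\Gamma_a,\tau,\kappa$ as in
Section \ref{sec:def}. Write $\Theta_y\T=\T-y$ and
$b_y(\T)=\kappa(\bar u_{T(0)}u_{T(y)})$. Then
\[ b_{y+z}=b_y+b_z\circ\Theta_y . \]
We first show that this cocycle is a coboundary, by the usual averaging
argument (compare \cite{ms}). Take expectations in \eqref{pair} with
$B=B_{2R}$. By the invariance of $\mu$, we get
\begin{equation} \label{l2}
\int_{B_R}\|b_z\|^2_{L^2(\mu)}\,dz=O(R^2).
\end{equation}
So the functions $k_R=-|B_R|^{-1}\int_{B_R}b_z\,dz$ are bounded in
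$L^2(\mu)$. For fixed $y$,
\[ k_R\circ\Theta_y-k_R-b_y=\frac1{|B_R|}\Big(\int_{B_R}b_z\,dz-
\int_{B_R+y}b_z\,dz\Big). \]
The two discs differ by a set of area $O(R)$. By \eqref{l2} and the
Cauchy--Schwarz inequality, the right side has norm $O(R^{-1/2})$. Hence a
weak limit point $k$ of $(k_R)$ satisfies $k\circ\Theta_y-k=b_y$ almost
surely, for each $y$. Modulo $\Z^r$, the function $k$ is invariant, hence
constant. Subtracting a constant, we may assume that $k\in\Z^r$.

Let $p_a=\mu(k=a)$. For almost every tiling, $k\circ\Theta_y$ equals $a$ on a
set of points $y$ of density $p_a$. So \eqref{pair} and Fatou's lemma give
$\sum_{a,a'}p_ap_{a'}e^{c|a-a'|}\le C$, and (2) follows. Now put
$w=u_{T(0)}\tau^{-k}$. Then $(w\circ\Theta_y)/w\in\Gamma_a$. If a Borel set
$E\subset\Sb$ is invariant under $\Gamma_a$, the event $w\in E$ is thus
translation invariant and has probability $0$ or $1$. This is (1), with
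$G=\Gamma_a$.

Finally, for small $\delta>0$, the orientation law of $P_j$ is the
distribution of $u_{T(0)}=w\tau^k$ under the condition that $T(0)$ has type
$j$ and $|x_{T(0)}|<\delta$. Conditioning on an event of positive
probability preserves (1) and (2).
\end{proof}

\begin{proof}[Proof of sufficiency]
We deform a square grid. The algebraic part of the orientation will change
from row to row. The transcendental part will be built up in logarithmic
spirals, modelled on the spiral maps of bounded strain in \cite{john}. Let
$S=S^{-1}$ be a finite generating set of $G$ containing $1$, let $K=\Q(S,i)$,
and let $\eta$ be the distribution of $w$.

\smallskip
{\em Step 1: a stationary sequence.} Choose a probability vector $(q_\gamma)$
on $G$ with $q_\gamma=q_{\gamma^{-1}}>0$ and with finite mean word length.
Let $a_\gamma$ be the density of the measure $\eta\wedge\gamma^{-1}\eta$ with
respect to $\eta$. Consider the Metropolis chain \cite{tie} on $\Sb$ which,
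in state $x$, selects $\gamma$ with probability $q_\gamma$, moves to
$\gamma x$ with probability $a_\gamma(x)$, and otherwise stays at $x$. As
$\gamma$ maps $\eta\wedge\gamma^{-1}\eta$ to $\eta\wedge\gamma\eta$, the
chain is reversible with respect to $\eta$.

It is also ergodic. Indeed, suppose that the stationary chain never leaves a
Borel set $E$, and let $\eta_1,\eta_2$ be the restrictions of $\eta$ to $E$
and to its complement. Then $\eta_1\perp\gamma^{-1}\eta_2$ for all $\gamma$.
So some Borel set $E'$ carries all rotates of $\eta_1$ under $G$ and is null
for $\eta_2$. The invariant set $\bigcap_\gamma\gamma E'$ has measure
$\eta(E)$, which is therefore $0$ or $1$.

Let $(w_n)_{n\in\Z}$ be the stationary chain. Given this sequence, draw the
$k_n$ independently from the conditional distribution of $k$ given $w=w_n$.
The sequence $(w_n,k_n)$ is stationary and ergodic, and $w_n\tau^{k_n}$ has
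distribution $\nu$. The word length $\ell_n$ of $w_{n+1}/w_n$ has a finite
mean. Fix $M\ge2/c$ and put
\[ D_n=\lceil8e^{|k_n|/M}\rceil . \]
By (2), $D_n^2$ has a finite mean as well.

\smallskip
{\em Step 2: the grid.} Divide the rows of $\Z[i]$ into consecutive blocks.
Block $n$ starts with $D_n^2$ rows labelled $w_n$. They are cut into $D_n$
bands, and each band is cut into square {\em boxes} of $D_n\times D_n$
points, with left edges at the multiples of $D_n$. Then follow $\ell_n$
{\em plain} rows, whose labels lead from $w_n$ to $w_{n+1}$ along a fixed
shortest word in $S$. The labels of neighbouring rows have their ratio in
$S$. The height of a block has a finite mean. So, by Kakutani's tower
construction, we can position the blocks in such a way that the sequence of
rows, with all their data, is stationary and ergodic.

Put $N=100C_0$. We assign a vertex $v(p)$ and an orientation $u(p)$ to each
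$p\in\Z[i]$. In a plain row with label $w$, let $v(p)=[Np]_w$ and $u(p)=w$.
Now consider a box with data $w,k,D$. Its {\em centre} $o$ is its lower left
point plus $(1+i)\lfloor D/2\rfloor$. Choose a shortest lattice path
$0=k^{(0)},k^{(1)},\ldots,k^{(|k|)}=k$ in $\Z^r$, and put
$u_j=w\tau^{k^{(j)}}$. Let $\lambda(p)$ be the number in $[0,|k|]$ which is
nearest to
\[ M\log\frac{D}{4\max\{2,|p-o|\}} . \]
Then $\lambda(o)=|k|$, and $\lambda=0$ on the border of the box. The weights
$\theta_j(p)=\max\{0,1-|\lambda(p)-j|\}$, for $0\le j\le|k|$, add up to $1$,
and at most two of them are nonzero. Define
\begin{equation} \label{spiral}
v(p)=[No]_w+\sum_j\big[N\theta_j(p)(p-o)\big]_{u_j},\qquad
u(p)=u_{\lfloor\lambda(p)\rfloor}.
\end{equation}
In all cases $|v(p)-Np|\le3C_0$. Hence the quadrilaterals $Q_p$ with vertices
$v(p)$, $v(p+1)$, $v(p+1+i)$, $v(p+i)$ are convex and tile the plane edge to
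edge.

\smallskip
{\em Step 3: finite local complexity.} We claim that for $|p-q|=1$, both
$\overline{u(p)}\,u(q)$ and $\overline{u(p)}\,(v(q)-v(p))$ lie in a finite
set, independent of $p$ and of the random choices.

Let $p,q$ lie in one box. Then $|\lambda(p)-\lambda(q)|\le M/\max\{2,|p-o|-1\}$.
This settles the first number. It also shows that
\[ \big|N\theta_j(q)(q-o)-N\theta_j(p)(p-o)\big|\le N(1+2M). \]
By Lemma \ref{round}, the $j$-th terms of \eqref{spiral} at $q$ and at $p$
differ by $u_j$ times an element of a finite set. Both terms vanish unless
$|j-\lambda(p)|\le M+1$, and for these $j$ there are only finitely many
possible ratios $u_j/u(p)$. The terms $[No]_w$ cancel. So the claim holds in
this case.

Otherwise each of $p,q$ lies in a plain row or on the border of a box. On
the border we have $v(p)=[No]_w+[N(p-o)]_w$ and $u(p)=w$. So $u(q)/u(p)\in S$,
and $v(q)-v(p)$ is a signed sum of at most four roundings whose arguments
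add up to $N(q-p)$. Lemma \ref{round} again proves the claim.

Give $Q_p$ the orientation $u(p)$ and the barycentre of its vertices as
reference point. By the claim, we obtain an FLC family with finitely many
prototiles. For each centre $o$ of a box, cut out of the middle of $Q_o$ a
copy of $P$, scaled by a fixed small factor, with orientation
$u(o)=w_n\tau^{k_n}$. Triangulate the rest of $Q_o$ by a rule which depends
only on the type of $Q_o$. The triangles receive the orientation $u(o)$ and
new types. This preserves FLC. A global rescaling restores the size of $P$;
we suppress it in what follows.

\smallskip
{\em Step 4: the measure.} Let $g$ be continuous on $\Sb$. Define $\varphi$
to be $g(w_n\tau^{k_n})/D_n$ on those $D_n$ rows of block $n$ which contain
centres of boxes, and $0$ on all other rows. The mean of $\varphi$ over the
rows is $d_0\int g\,d\nu$, where $d_0=1/\E(D_n^2+\ell_n)>0$. Let $Z$ be an
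axis-parallel square of side $NL$, and let $\Sigma_g(Z)$ be the sum of
$g(u_T)$ over the copies of $P$ with reference point in $Z$. Up to an error
$O(L)$, this is $L$ times the sum of $\varphi$ over $L$ consecutive rows. By
the ergodic theorem,
\begin{equation} \label{freq}
\E\,\Big|L^{-2}\Sigma_g(Z)-d_0\int g\,d\nu\Big|\longrightarrow0
\qquad(L\to\infty),
\end{equation}
uniformly in the position of $Z$.

Average the distribution of our random tiling over the translations in
$B_R$, and let $\mu$ be a weak limit point as $R\to\infty$. This is an
invariant probability measure on a compact FLC family. Replacing the
indicator function of $Z$ by a continuous function changes $\Sigma_g(Z)$ by
$O(L)$ only. So \eqref{freq} holds for $\mu$, too. Apply this to a countable
dense set of functions $g$. It follows that, for almost every ergodic
component of $\mu$, the prototile $P$ has positive density and orientation
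law $\nu$.
\end{proof}

\begin{cor} \label{examples}
Each absolutely continuous probability measure on $\Sb$ is an orientation
law, and so are some singular continuous ones. If $\tau\in\Sb$ has infinite
order, a probability measure $\sum_{n\in\Z}p_n\delta_{\tau^n}$ is always an
orientation law when $\tau$ is algebraic. When $\tau$ is transcendental, it
is one if and only if $\sum p_ne^{c|n|}<\infty$ for some $c>0$.
\end{cor}

\begin{proof}
Let $\rho=(3+4i)/5$. A Borel set invariant under $\rho$ has zero or full
Lebesgue measure, which gives the first claim. Next, choose integers $n_j$
with $0<|\rho^{n_{j+1}}-1|<|\rho^{n_j}-1|/10$, and independent fair bits
$e_j$. The distribution of $\prod_j\rho^{e_jn_j}$ is singular continuous, and
it is ergodic under $\langle\rho\rangle$ by Kolmogorov's zero-one law.

For algebraic $\tau$, take $G=\langle\tau\rangle$ and $r=0$. For
transcendental $\tau$ and exponentially decaying $p_n$, take $w=1$.
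Conversely, let $\tau^n=w\tau_1^{k_1}\cdots\tau_r^{k_r}$ as in Theorem
\ref{class}, where $n$ is random with distribution $(p_n)$. Then $w$ takes
countably many values, so by (1) it lies in a single coset $w_0G$. The
quotient of $\Sb$ by its algebraic numbers is a vector space over $\Q$. Choose
a linear functional $\chi$ on it with $\chi(\tau)=1$. Then
$n=\chi(w_0)+\sum k_j\chi(\tau_j)$ has an exponential moment.
\end{proof}

\section{Remarks}

The dichotomy of \cite{fre}, finitely many orientations or uniform
distribution, is thus a special feature of substitutions. By Corollary
\ref{examples}, a prototile in an ergodic FLC tiling can have infinitely many
orientations which fill a small arc, or a Cantor set.

The logarithmic bound in Corollary \ref{cosets} explains why slow growth of
the number of orientations is unavoidable for transcendental angles. For a
single transcendental rotation, the spirals \eqref{spiral} attain this bound.
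For an algebraic rotation $\rho$ of infinite order there is no such
restriction: plain rows with labels $\rho^n$ give an FLC tiling in which a
disc of radius $R$ contains of the order of $R$ orientations.

Some finiteness assumption is needed in Theorem \ref{scs}. Sadun's
generalised pinwheel tilings \cite{sad} exist for every right triangle, and
their orientations are uniformly distributed for generic angles, but then
they use infinitely many sizes of tiles. We do not know whether the theorem
extends to tilings by finitely many polygons which slide along arbitrarily
long straight lines. There the vector field $\xi$ has unbounded jumps.

Two further questions are not settled here. Theorem \ref{class} prescribes
the law of one prototile and says nothing about matching rules; it would be
good to know which laws such rules can enforce. In dimension three, Korn's
inequality is still available, but the rotation group need not be abelian,
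and we have no substitute for the homomorphism $\kappa$.

\end{document}
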